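\documentclass[11pt]{amsart}

\usepackage{amssymb,amsfonts,amsmath,amsthm,enumerate}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\mmR}{\mathcal{R}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\title[Real and complex structured singular values]{The gap between the real and the complex structured singular value of a real matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}


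\begin{document}

\begin{abstract}
We bound the ratio of the complex to the real structured singular value of a real matrix in terms of the rank $m$ of the matrix. The bound depends neither on the order of the matrix nor on the number and sizes of the independent perturbation blocks. For odd $m$ the best constant is $1/\sin(\pi/(2m))$. For even $m$ it is located in an interval of length less than $1/m$. For diagonal perturbations we also find the best constant in terms of the order $n\ge 2$, which is $\cot(\pi/(2n))$. The rank bound follows from a zero-free region for determinants: an $m\times m$ matrix with any number of rank-one parameters that is non-singular on a real box is non-singular on a product of complex rhombi. We determine the optimal angle of the rhombi for every $m$. As a consequence, the order of a $P$-matrix $A$ can be replaced by essentially the rank of $A-I$ in Kellogg's inequality for eigenvalues of modulus one.
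\end{abstract}

\maketitle

\section{Introduction}

A basic question about a model with uncertain parameters is whether a matrix that depends on these parameters can become singular. The structured singular value measures this. It is the reciprocal of the size of the smallest block diagonal perturbation $\Delta$ for which $I-K\Delta$ is singular \cite{doyle,ftd}. Physical parameters are real, but it is common to let the perturbation be complex. One then obtains a number $\mu_\C(K)$ that is at least as large as the number $\mu_\R(K)$ of interest. For a real matrix $K$ and diagonal perturbations, the two numbers are the sign-complex and the sign-real spectral radius of Rump \cite{rump97,rump03}.

This paper addresses the problem of how large $\mu_\C(K)/\mu_\R(K)$ can be for a real matrix $K$. Two measures of the size of $K$ are relevant. If an $m\times m$ matrix depends on $n$ scalar parameters, each entering through a term of rank one, then $K$ has order $n$ and rank at most $m$. The order thus counts parameters, while the rank is bounded by the dimension of the model. The former can be much larger than the latter.

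Let $q$ be the least odd integer with $q\ge m$. We prove that
\begin{equation}\label{eq:intro}
\mu_\C(K)\le \frac{\mu_\R(K)}{\sin(\pi/(2q))}
\end{equation}
for every real matrix $K$ of rank at most $m$ and every structure of independent blocks (Theorem~\ref{thm:mu}). The constant is optimal for every odd $m$. For even $m$ we do not obtain the exact constant, but we show that it is at least $\cot(\pi/(2q))$, which differs from the upper bound by less than $1/m$. The inequality is derived from a statement about zeros of determinants (Theorem~\ref{thm:main}), in which the angle $\pi/(2q)$ is optimal for both parities of $m$ (Proposition~\ref{prop:sharp}).

Earlier comparisons are in terms of the order $n$ and concern diagonal perturbations. They pass through the Perron root $\rho(|K|)$ of the matrix of absolute values, which is an upper bound for $\mu_\C(K)$. Rump proved that $\rho(|K|)\le(3+2\sqrt2)\,n\,\mu_\R(K)$, and his skew-symmetric examples show that linear growth in $n$ cannot be avoided \cite{rump97,rump03}. Zhang \cite{zhang} recently removed the factor $3+2\sqrt2$ by means of Ball's plank theorem, so that $\mu_\C(K)\le n\,\mu_\R(K)$. We show by a direct argument that the best constant in the last inequality is $\cot(\pi/(2n))$ (Proposition~\ref{prop:order}). In terms of the rank, the case $m=1$ is elementary for real $K$; see \cite{young} for the general theory of rank one. For $m\ge2$ we know of no earlier bound that is independent of $n$.

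A second line of earlier work concerns $P$-matrices, that is, real matrices with positive principal minors. Kellogg \cite{kellogg} proved that the eigenvalues of a $P$-matrix $A$ of order $n\ge2$ satisfy $|\arg\lambda|<\pi-\pi/n$. We obtain an eigenvalue region that depends only on the rank of $A-I$ (Theorem~\ref{thm:kellogg}). We apply it to the question, studied by Hershkowitz and Johnson \cite{hj}, of whether a matrix all of whose powers are $P$-matrices must have positive spectrum. We do not settle that question. We answer it in a special case, in which the order is arbitrary (Corollary~\ref{cor:powers}).

The proof of Theorem~\ref{thm:main} compares a complex null vector with its real projections. It uses separation of convex sets, Helly's theorem on the line, and a Borsuk--Ulam theorem for the circle due to Adams, Bush and Frick \cite{abf}, whose short proof is included.

The paper is organized as follows. Regular families and two extremal examples are introduced in \S\ref{sec:fam}. Two geometric lemmas are proved in \S\ref{sec:lemmas} and used in \S\ref{sec:main} to obtain the zero-free region. Structured singular values are treated in \S\ref{sec:mu}, eigenvalues of $P$-matrices in \S\ref{sec:P}, and powers of $P$-matrices in \S\ref{sec:powers}. The last section lists what remains open.

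\section{Matrix families with rank-one parameters}\label{sec:fam}

\subsection{Notation}
We write $\ii$ for the imaginary unit and $x\cdot y=\sum_k x_ky_k$, also for complex vectors. The Euclidean norm of a vector is $|x|$. The spectral and the Frobenius norm of a matrix are $\|\cdot\|$ and $\|\cdot\|_F$. Arguments of complex numbers are taken in $(-\pi,\pi]$. We use the identity $\det(I-XY)=\det(I-YX)$ for rectangular matrices without further comment.

For an integer $m\ge1$, let $q(m)$ be the least odd integer not smaller than $m$, and put
$$\alpha_m=\frac{\pi}{2q(m)}.$$
For $0<\alpha\le\pi/2$ define
$$\mmR_\alpha=\{t\in\C \mid\ |\re t|+|\im t|\cot\alpha\le1\}.$$
If $\alpha<\pi/2$, this is the rhombus with vertices $\pm1$ and $\pm\ii\tan\alpha$. If $\alpha=\pi/2$, it is the strip $|\re t|\le 1$.

\subsection{Regular families}

\begin{definition}\label{def:fam}
A \emph{rank-one family} of size $m$ with $N$ parameters is a matrix function
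$$L(t)=L_0+\sum_{k=1}^N t_k\,v_ku_k^T,\qquad t\in\C^N,$$
where $L_0\in\R^{m\times m}$ and $u_k,v_k\in\R^m$. The family is \emph{regular} if $L(s)$ is non-singular for all $s\in[-1,1]^N$.
\end{definition}

Parameters that range over other compact intervals are brought to this form by an affine change of each parameter.

Rank-one families correspond to matrices of low rank. A real $N\times N$ matrix $K$ of rank at most $m$ can be written as $K=XY$ with $X\in\R^{N\times m}$ and $Y\in\R^{m\times N}$. Then
\begin{equation}\label{eq:factor}
\det(I_N-K\diag(t))=\det(I_m-Y\diag(t)X),
\end{equation}
and the matrix on the right is a rank-one family of size $m$. Conversely, let $L$ be a rank-one family with $L_0$ invertible, and let $U,V$ be the matrices with columns $u_k,v_k$. Then
\begin{equation}\label{eq:converse}
\det L(t)=\det L_0\,\det(I_N-K\diag(t)),\qquad K=-U^TL_0^{-1}V,
\end{equation}
and $\rank K\le m$.

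The next two examples provide all lower bounds in the paper. Let $C_n$ be the $n\times n$ matrix with $1$ in the positions $(k,k+1)$, with $(-1)^{n-1}$ in position $(n,1)$, and with zeros elsewhere. It is orthogonal, and for odd $n$ it is the matrix of a cyclic permutation. Expansion of the determinant gives
\begin{equation}\label{eq:cycle}
\det(\diag(a)+\diag(b)C_n)=\prod_{k=1}^n a_k+\prod_{k=1}^n b_k .
\end{equation}
In particular $\det(I+C_n)=2$.

\begin{example}\label{ex:skew}
For $n\ge2$ let $K_n=(I-C_n)(I+C_n)^{-1}$. This matrix is skew-symmetric. Up to signs of rows and columns, it is the skew-symmetric sign matrix used by Rump \cite{rump97,rump03}. With $T=\diag(t)$ we have $(I-TK_n)(I+C_n)=(I-T)+(I+T)C_n$, so by \eqref{eq:cycle}
$$\det(I-K_nT)=\frac12\prod_{k=1}^n(1-t_k)+\frac12\prod_{k=1}^n(1+t_k).$$
This is positive on the open cube $(-1,1)^n$. It vanishes when $t_k=\ii\tan(\pi/(2n))$ for all $k$, since the two products then have equal moduli and arguments $\mp\pi/2$. If $n$ is odd, then $\rank K_n=n-1$.
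\end{example}

\begin{example}\label{ex:double}
Consider the family of size $m$ with $2m$ parameters
$$L(t,t')=(I+\diag(t))+(I+\diag(t'))C_m .$$
By \eqref{eq:cycle} its determinant is $\prod_k(1+t_k)+\prod_k(1+t_k')$, which is positive on the open cube. Let $\beta=\pi/(2m)$ and $\tau=\ii e^{\ii\beta}\sin\beta$, so that $1+\tau=e^{\ii\beta}\cos\beta$. If $t_k=\tau$ and $t'_k=\overline\tau$ for all $k$, then the determinant is $2\cos^m\beta\,\cos(m\beta)=0$. All these parameter values have modulus $\sin(\pi/(2m))$.
\end{example}

\section{Odd curves and rotated segments}\label{sec:lemmas}

Here we prove the two facts from which the angle $\alpha_m$ arises. We say that $\theta,\theta'\in\R$ are \emph{within angle $\varphi$} if $\theta-\theta'$ is congruent modulo $2\pi$ to a number in $[-\varphi,\varphi]$. The first lemma is a theorem of Adams, Bush and Frick.

\begin{lemma}[\cite{abf}]\label{lem:odd}
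Let $q\ge m$ be odd, and let $w\colon\R\to\R^m$ be continuous with $w(\theta+\pi)=-w(\theta)$. Then there exist $\theta_1,\dots,\theta_q$, pairwise within angle $\pi-\pi/q$, and $c_1,\dots,c_q\ge0$, not all zero, such that $\sum_jc_jw(\theta_j)=0$.
\end{lemma}

\begin{proof}
Regard $\R^m$ as a subspace of $\R^q$, and let $D(\theta)$ be the determinant of the $q\times q$ matrix with columns $w(\theta+2\pi j/q)$, $j=1,\dots,q$. Since $q$ is odd, $D(\theta+\pi)=-D(\theta)$. Hence $D(\theta_0)=0$ for some $\theta_0$, and there is a non-trivial relation $\sum_ja_jw(\theta_0+2\pi j/q)=0$.

Put $c_j=|a_j|$. Let $\theta_j=\theta_0+2\pi j/q$ if $a_j\ge0$, and $\theta_j=\theta_0+2\pi j/q+\pi$ otherwise. Then $\sum_jc_jw(\theta_j)=0$. For $j\ne l$ the difference $\theta_j-\theta_l$ is a multiple of $\pi/q$. It is not a multiple of $\pi$, because $q$ does not divide $2(j-l)$. Thus $\theta_j$ and $\theta_l$ are within angle $\pi-\pi/q$.
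\end{proof}

\begin{lemma}\label{lem:chord}
Let $0<\alpha\le\pi/2$, $t\in\mmR_\alpha$ and $\zeta\in\C$. For $\theta\in\R$ consider the compact interval
$$J(\theta)=\{\re(e^{\ii\theta}(s-t)\zeta)\mid s\in[-1,1]\}.$$
If $\theta_1,\dots,\theta_q$ are pairwise within angle $\pi-2\alpha$, then $J(\theta_1),\dots,J(\theta_q)$ have a common point.
\end{lemma}

\begin{proof}
Write $t=a+\ii b$ and $S=[-1,1]-t$. Since $|a|+|b|\cot\alpha\le1$, the segment $S$ contains every point $x-\ii b$ with $x\in\R$ and $|x|\le|b|\cot\alpha$.

Fix $j,l$ and let $\varphi\equiv\theta_j-\theta_l$ modulo $2\pi$, with $|\varphi|\le\pi-2\alpha$. Then $|\tan(\varphi/2)|\le\cot\alpha$, so $S$ contains the two points
$$\sigma_\pm=\pm b\tan(\varphi/2)-\ii b=\frac{-\ii b}{\cos(\varphi/2)}\,e^{\pm\ii\varphi/2}.$$
They satisfy $e^{\ii\theta_j}\sigma_-=e^{\ii\theta_l}\sigma_+$. Multiplying by $\zeta$ and taking real parts gives a point of $J(\theta_j)\cap J(\theta_l)$.

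The intervals therefore intersect pairwise, and the largest of their left endpoints belongs to all of them.
\end{proof}

\section{Non-singularity for complex parameters}\label{sec:main}

We can now prove the main theorem. The number of parameters plays no role in it.

\begin{theorem}\label{thm:main}
Let $L$ be a regular rank-one family of size $m$ with $N$ parameters. Then $L(t)$ is non-singular whenever $t_1,\dots,t_N\in\mmR_{\alpha_m}$.
\end{theorem}

\begin{proof}
Let $q=q(m)$. Assume that $L(t)z=0$ for some $t\in\mmR_{\alpha_m}^N$ and some non-zero $z\in\C^m$. Define
$$x(\theta)=\re(e^{\ii\theta}z)\in\R^m .$$
If $x(\theta)=0$ for some $\theta$, then $z$ is a complex multiple of a non-zero real vector $x$. Taking real parts in $L(t)x=0$ gives $L(\re t)x=0$, which contradicts regularity because $\re t\in[-1,1]^N$. Hence $x(\theta)\ne0$ for all $\theta$.

Consider the sets
$$Z(\theta)=\{L(s)x(\theta)\mid s\in[-1,1]^N\}\subseteq\R^m .$$
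Each is an affine image of the cube, so it is compact and convex. By regularity it does not contain the origin. Let $w(\theta)$ be the unique point of $Z(\theta)$ of least norm. Then
\begin{equation}\label{eq:sep}
w(\theta)\cdot y\ge|w(\theta)|^2>0\qquad\text{for all }y\in Z(\theta).
\end{equation}
Since $Z(\theta+\pi)=-Z(\theta)$, we have $w(\theta+\pi)=-w(\theta)$.

The map $w$ is bounded, and we claim that it is continuous. Let $\theta_\nu\to\theta$. By compactness of the cube, every limit point of $w(\theta_\nu)$ lies in $Z(\theta)$. If $w(\theta)=L(s)x(\theta)$, then $|w(\theta_\nu)|\le|L(s)x(\theta_\nu)|$, and the right side tends to $|w(\theta)|$. So every limit point has norm at most $|w(\theta)|$ and must equal $w(\theta)$.

By Lemma~\ref{lem:odd} there are $\theta_1,\dots,\theta_q$, pairwise within angle $\pi-\pi/q=\pi-2\alpha_m$, and numbers $c_j\ge0$, not all zero, with
\begin{equation}\label{eq:dep}
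\sum_{j=1}^qc_jw(\theta_j)=0 .
\end{equation}
We show that the sets $Z(\theta_j)$ have a common point. Put $\zeta_k=u_k\cdot z$. For real $s$ the matrix $L(s)$ is real. Together with $L(t)z=0$ this gives
$$L(s)x(\theta)=\re\big(e^{\ii\theta}(L(s)-L(t))z\big)=\sum_{k=1}^N\re\big(e^{\ii\theta}(s_k-t_k)\zeta_k\big)\,v_k .$$
The coordinates $s_k$ vary independently. Therefore
$$Z(\theta)=\Big\{\sum_{k=1}^Ng_kv_k\ \Big|\ g_k\in J_k(\theta)\text{ for all }k\Big\},$$
where $J_k(\theta)$ is the interval of Lemma~\ref{lem:chord} for $t_k$ and $\zeta_k$. By that lemma we can choose $g_k\in\bigcap_jJ_k(\theta_j)$ for each $k$. The vector $y=\sum_kg_kv_k$ then belongs to every $Z(\theta_j)$. From \eqref{eq:dep} and \eqref{eq:sep} we obtain
$$0=\sum_{j=1}^qc_j\,w(\theta_j)\cdot y>0,$$
a contradiction.
\end{proof}

For $m=1$ the angle $\alpha_1=\pi/2$ is the largest one under consideration. In all other cases it cannot be increased either.

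\begin{proposition}\label{prop:sharp}
Let $m\ge2$ and $\alpha_m<\alpha\le\pi/2$. There is a regular rank-one family of size $m$ that is singular at a point with all coordinates in $\mmR_\alpha$.
\end{proposition}

\begin{proof}
Let $q=q(m)$. The matrix $K_q$ of Example~\ref{ex:skew} has rank $q-1\le m$. By \eqref{eq:factor} it gives a family $L$ of size $m$ that is non-singular on the open cube and singular when all parameters equal $\ii\tan\alpha_m$. This number is an interior point of $\mmR_\alpha$. For $r<1$ close to $1$, the family $t\mapsto L(rt)$ has the required properties.
\end{proof}

\begin{remark}\label{rem:degree}
For parameters that range over the whole positive orthant there is a simple analogue. The determinant of $\sum_kt_kv_ku_k^T$ is homogeneous of degree $m$ and affine in each variable. If it has no zero in the positive orthant, then its non-zero coefficients have one sign. This is the sign criterion used for injectivity of reaction networks in \cite{cf,fw}. It follows that there is no zero with $t_k\neq0$ and $|\arg t_k|<\pi/(2m)$ for all $k$, because every monomial then has positive real part.

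On a bounded box, no argument based only on the degree can work. The polynomial
$$p(t)=2N+\sum_{k\ne l}t_kt_l=2N+\Big(\sum_kt_k\Big)^2-\sum_kt_k^2$$
has degree two, is affine in each variable, and is positive on $[-1,1]^N$. It vanishes when all $t_k$ equal $\ii\sqrt{2/(N-1)}$, which tends to zero as $N$ grows. Theorem~\ref{thm:main} thus depends on the polynomial being a determinant.
\end{remark}

\begin{remark}\label{rem:rank2}
The parameters must enter with rank one. For every $c>0$ the matrix $I+ctC_2$ has determinant $1+c^2t^2$. It is non-singular for all real $t$ and singular at $t=\ii/c$.
\end{remark}

\section{Real and complex structured singular values}\label{sec:mu}

In this section we deduce \eqref{eq:intro} and discuss the constants.

\begin{definition}\label{def:mu}
A \emph{block structure} of order $n$ is a list of positive integers $n_1,\dots,n_b$ with sum $n$. For $\F=\R$ or $\F=\C$, let $\mathcal D_\F$ be the set of block diagonal matrices $\Delta=\diag(\Delta_1,\dots,\Delta_b)$ with $\Delta_l\in\F^{n_l\times n_l}$. The \emph{structured singular value} of $K\in\R^{n\times n}$ over $\F$ is
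$$\mu_\F(K)=\big(\min\{\|\Delta\|\mid\Delta\in\mathcal D_\F,\ \det(I-K\Delta)=0\}\big)^{-1},$$
with $\mu_\F(K)=0$ if there is no such $\Delta$. The structure is \emph{diagonal} if $n_l=1$ for all $l$.
\end{definition}

Clearly $\mu_\R(K)\le\mu_\C(K)$ and $\mu_\F(cK)=c\,\mu_\F(K)$ for $c>0$. The blocks are independent of each other. Repeated scalar blocks have to be excluded, by Remark~\ref{rem:rank2}.

Let $\gamma_m$ be the least constant such that $\mu_\C(K)\le\gamma_m\,\mu_\R(K)$ for all $n$, all block structures of order $n$, and all $K\in\R^{n\times n}$ of rank at most $m$. Its finiteness is part of the next statement.

\begin{theorem}\label{thm:mu}
Let $m\ge1$.
\begin{enumerate}[(i)]
\item If $m$ is odd, then $\gamma_m=\dfrac{1}{\sin(\pi/(2m))}$.
\item If $m$ is even, then $\cot\dfrac{\pi}{2m+2}\le\gamma_m\le\dfrac1{\sin(\pi/(2m+2))}$.
\end{enumerate}
The lower bounds hold already for diagonal structures.
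\end{theorem}

\begin{proof}
Put $\alpha=\alpha_m$. We first show that $\gamma_m\le1/\sin\alpha$. Let $K=XY$ with $X\in\R^{n\times m}$ and $Y\in\R^{m\times n}$. Let $\Delta\in\mathcal D_\C$ satisfy $\det(I-K\Delta)=0$, and put $r=\|\Delta\|$. We need to find $\Delta'\in\mathcal D_\R$ with $\det(I-K\Delta')=0$ and $\|\Delta'\|\le r/\sin\alpha$.

If $m=1$, then $\det(I-K\Delta)=1-Y\Delta X$, and we can take $\Delta'=\re\Delta$. Assume from now on that $m\ge2$, so that $\alpha<\pi/2$.

Choose $z\ne0$ with $K\Delta z=z$, and split $z$ into blocks $z_1,\dots,z_b$. Replace $\Delta_l$ by $\Delta_lz_lz_l^*/|z_l|^2$ if $z_l\ne0$, and by $0$ otherwise. This preserves $\Delta z$ and does not increase the norm of any block. So we may assume that each $\Delta_l$ has rank at most one and norm at most $r$. Write $\Delta=P+\ii Q$ with $P,Q\in\mathcal D_\R$. The spectral and Frobenius norms agree on matrices of rank at most one, and hence
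\begin{equation}\label{eq:PQ}
\|P_l\|^2+\|Q_l\|^2\le\|P_l\|_F^2+\|Q_l\|_F^2=\|\Delta_l\|_F^2\le r^2 .
\end{equation}

Now consider
$$L(t)=I_m-Y\big(P+(\cot\alpha)\,Q\diag(t)\big)X,\qquad t\in\C^n .$$
The coefficient of $t_k$ is a multiple of the $k$-th column of $YQ$ times the $k$-th row of $X$. Thus $L$ is a rank-one family of size $m$. If all $t_k$ equal $\ii\tan\alpha\in\mmR_\alpha$, then $L(t)=I_m-Y\Delta X$ is singular. By Theorem~\ref{thm:main} the family is not regular, so $L(s)$ is singular for some $s\in[-1,1]^n$.

The matrix $\Delta'=P+(\cot\alpha)\,Q\diag(s)$ belongs to $\mathcal D_\R$, and $\det(I-K\Delta')=\det L(s)=0$. By \eqref{eq:PQ} and the Cauchy--Schwarz inequality,
$$\|\Delta'_l\|\le\|P_l\|+\|Q_l\|\cot\alpha\le r\sqrt{1+\cot^2\alpha}=\frac{r}{\sin\alpha}$$
for all $l$. This proves the upper bounds.

For the lower bounds we use diagonal structures. By \eqref{eq:converse}, Example~\ref{ex:double} gives a matrix $K$ of order $2m$ and rank at most $m$ with $\mu_\R(K)\le1$ and $\mu_\C(K)\ge1/\sin(\pi/(2m))$. This completes (i). If $m$ is even, then the matrix $K_{m+1}$ of Example~\ref{ex:skew} has rank $m$ and satisfies $\mu_\R(K_{m+1})\le1$ and $\mu_\C(K_{m+1})\ge\cot(\pi/(2m+2))$. This completes (ii).
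\end{proof}

The two bounds in (ii) differ by $\tan(\pi/(4m+4))<1/m$. The first values are
$$\gamma_1=1,\qquad\sqrt3\le\gamma_2\le2,\qquad\gamma_3=2,\qquad 3.07<\gamma_4<3.24,\qquad\gamma_5=1+\sqrt5 .$$

\begin{remark}
If some blocks are real and the others complex, the resulting mixed structured singular value lies between $\mu_\R(K)$ and $\mu_\C(K)$. For a real matrix of rank at most $m$, any two choices of fields for the blocks therefore give values within a factor $\gamma_m$ of each other.
\end{remark}

We turn to the constant in terms of the order. Here an expansion of the determinant suffices. The argument is a version in several variables of the one behind Kellogg's inequality \cite{kellogg}.

\begin{proposition}\label{prop:order}
Let $n\ge2$. For the diagonal structure and every $K\in\R^{n\times n}$,
$$\mu_\C(K)\le\cot\frac{\pi}{2n}\ \mu_\R(K).$$
Equality holds for $K=K_n$, and both sides are then positive.
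\end{proposition}

\begin{proof}
By homogeneity it is enough to prove that $\mu_\R(K)<1$ implies $\mu_\C(K)\le\cot(\pi/(2n))$. Let $p(t)=\det(I-K\diag(t))$. This polynomial has no zero in $[-1,1]^n$ and $p(0)=1$, so it is positive on the cube. It is affine in each variable, and hence
$$p(t)=2^{-n}\sum_{s\in\{\pm1\}^n}p(s)\prod_{k=1}^n(1+s_kt_k).$$

Let $|t_k|<\tan(\pi/(2n))\le1$ for all $k$, and put $W_k=(1+t_k)/(1-t_k)$. We have $|1-t_k|^2W_k=1-|t_k|^2+2\ii\im t_k$. It follows that $|\arg W_k|\le2\arctan|t_k|<\pi/n$. The number $p(t)/\prod_k(1-t_k)$ is a combination with positive coefficients of the products $\prod_{k\in S}W_k$, for $S\subseteq\{1,\dots,n\}$. The sums $\sum_{k\in S}\arg W_k$ all lie in one interval of length $\sum_k|\arg W_k|<\pi$. So the products lie in a common open half-plane through the origin, and $p(t)\ne0$. This proves the inequality.

By Example~\ref{ex:skew}, $\mu_\R(K_n)\le1$ and $\mu_\C(K_n)\ge\cot(\pi/(2n))$, which forces equality.
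\end{proof}

\section{Eigenvalues of $P$-matrices}\label{sec:P}

Let $A$ be a real $n\times n$ matrix with principal submatrices $A[S]$, where the empty minor is $1$. For $T=\diag(t)$, expansion along the rows gives
\begin{equation}\label{eq:Pexp}
\det(I-T+TA)=\sum_{S\subseteq\{1,\dots,n\}}\det A[S]\prod_{k\in S}t_k\prod_{k\notin S}(1-t_k).
\end{equation}
Hence $A$ is a $P$-matrix if and only if this determinant is positive for all $t\in[0,1]^n$. This well-known characterization allows us to apply Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:kellogg}
Let $A$ be a $P$-matrix of any order with $\rank(A-I)\le m$, where $m\ge2$. Put $q=q(m)$ and $\alpha=\pi/(2q)$. Then every eigenvalue $\lambda\ne1$ of $A$ satisfies
$$\sin(|\arg\lambda|+\alpha)>\min(|\lambda|,|\lambda|^{-1})\,\sin\alpha .$$
In particular $|\arg\lambda|<\pi-\pi/(2q)$. If $|\lambda|=1$, then
$$|\arg\lambda|<\pi-\frac{\pi}{q},$$
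and this last bound is optimal for every $m\ge2$.
\end{theorem}

\begin{proof}
Write $A-I=XY$ with $X\in\R^{n\times m}$ and $Y\in\R^{m\times n}$, and let
$$L(s)=I_m+\tfrac12\,Y(I+\diag(s))X .$$
Its determinant is $\det(I-T+TA)$ with $T=(I+\diag(s))/2$. By \eqref{eq:Pexp}, $L$ is a regular rank-one family of size $m$. The matrix $I-T+TA$ is singular for $T=(1-\lambda)^{-1}I$. So $L(s)$ is singular when all $s_k$ equal $\sigma=(1+\lambda)/(1-\lambda)$, and Theorem~\ref{thm:main} gives $\sigma\notin\mmR_\alpha$.

Write $\lambda=re^{\ii\beta}$ with $r>0$ and $\beta=\arg\lambda$. Then $|1-\lambda|^2\sigma=1-r^2+2\ii r\sin\beta$, and the condition $\sigma\notin\mmR_\alpha$ reads
$$|1-r^2|+2r\sin|\beta|\,\cot\alpha>1-2r\cos\beta+r^2 .$$
This is equivalent to $\cos\beta+\sin|\beta|\,\cot\alpha>\min(r,1/r)$. Multiplication by $\sin\alpha$ gives the first inequality. It implies $|\beta|+\alpha<\pi$ in general, and $|\beta|+\alpha<\pi-\alpha$ if $r=1$.

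For optimality, let $0<c<1$ and $A_c=(I-cK_q)(I+cK_q)^{-1}$. Since $K_q$ is skew-symmetric, $A_c$ is orthogonal, and $\rank(A_c-I)=\rank K_q=q-1\le m$. We have
$$(I-T+TA_c)(I+cK_q)=I-c(2T-I)K_q .$$
By Example~\ref{ex:skew}, the right side and $I+cK_q$ have positive determinants for $t\in[0,1]^q$. So $A_c$ is a $P$-matrix by \eqref{eq:Pexp}. As $c\to1$ it tends to $C_q$, which has the eigenvalue $e^{\ii(\pi-\pi/q)}$.
\end{proof}

\begin{remark}
Kellogg's inequality uses only that $\det(xI+A)$ has positive coefficients. Theorem~\ref{thm:kellogg} cannot be obtained in this way. Indeed, for every $\beta\in(0,\pi)$ the polynomial $(x^2+2x\cos\beta+1)(x+1)^{n-2}$ has positive coefficients for large $n$, by the theorem of Poincar\'e and P\'olya. Yet for $\beta\ge2\pi/3$ no diagonalizable matrix with spectrum $e^{\pm\ii\beta},1,\dots,1$ is a $P$-matrix, as the case $m=2$ shows.
\end{remark}

\section{Matrices whose powers are $P$-matrices}\label{sec:powers}

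For cube roots of unity, the common point provided by Lemma~\ref{lem:chord} can be written down as a median. A degree argument then removes the restriction on the rank.

\begin{proposition}\label{prop:three}
If $A$ is a $P$-matrix and $A^3=I$, then $A=I$.
\end{proposition}

\begin{proof}
We have $\R^n=E\oplus F$ with $E=\ker(I+A+A^2)$ and $F=\ker(A-I)$. Let $\Pi$ be the projection onto $E$ along $F$. Assume that $E\ne\{0\}$. Then $\dim E\ge2$, since $A|_E$ has no real eigenvalue.

For $x\in E$, let $h(x)$ be the vector whose $k$-th coordinate is the median of $x_k$, $(Ax)_k$ and $(A^2x)_k$. The map $h$ is continuous and $h(Ax)=h(x)$. The median of three numbers lies in the closed interval between any two of them. Hence, for $r\in[0,1]$,
$$(1-r)x+rh(x)=(I-T+TA)x$$
for some diagonal matrix $T$ with entries in $[0,1]$, depending on $x$ and $r$. If this vector equals some $f\in F$, then $(I-T+TA)(x-f)=0$, because $Af=f$. By \eqref{eq:Pexp} this gives $x=f\in E\cap F$, so $x=0$.

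Thus $(1-r)x+r\,\Pi h(x)\ne0$ for all non-zero $x\in E$ and all $r\in[0,1]$. Let $\Sigma$ be the unit sphere of an $A$-invariant inner product on $E$, and let $g\colon\Sigma\to\Sigma$ be the normalization of $\Pi h$. We have shown that $g$ is homotopic to the identity, so it has degree one.

On the other hand, $A$ generates a group of order three that acts freely on $\Sigma$ and preserves orientation. Since $g(Ax)=g(x)$, the map $g$ factors through the quotient map, which is a three-sheeted covering of closed connected oriented manifolds. So the degree of $g$ is divisible by three, a contradiction.
\end{proof}

\begin{corollary}\label{cor:powers}
Let $A$ be a real matrix such that $A^j$ is a $P$-matrix for all $j\ge1$, and assume that all eigenvalues of $A$ have modulus one. Let $m$ be the number of non-real eigenvalues, counted with multiplicity. Then every eigenvalue $\lambda\ne1$ is a root of unity whose order is prime to $6$ and smaller than $m$. In particular, if $m\le4$, then all eigenvalues of $A$ equal $1$.
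\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:kellogg} to the matrices $A^j$, with the rank bounded by the order. It shows that the powers of each eigenvalue avoid a fixed neighbourhood of $-1$. Hence all eigenvalues are roots of unity of odd order. Let $d_0$ be the least common multiple of the orders. Write $A=BU$, where $B$ and $U$ are commuting real matrices, $B$ is diagonalizable over $\C$, and $U$ is unipotent. Then $B$ has multiplicative order $d_0$ and $\rank(B-I)=m$.

We claim that each power $B^a$ is a $P$-matrix. The entries of $U^j$, for $j\ge0$, are polynomials in $j$. Hence so are the minors $f_S(j)=\det(B^aU^j)[S]$. If $j\ge1$ and $j\equiv a$ modulo $d_0$, then $B^aU^j=A^j$, so $f_S(j)>0$. The characteristic polynomial of $B^aU^j$ does not depend on $j$, and therefore neither does $\sum_Sf_S(j)$. So each $f_S$ is bounded on an infinite arithmetic progression, and it must be a positive constant. Setting $j=0$ proves the claim.

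If $3$ divided $d_0$, then $B^{d_0/3}$ would contradict Proposition~\ref{prop:three}. So $d_0$ is prime to $6$.

Finally, let $\lambda\ne1$ be an eigenvalue of order $d$. Then $m$ is even and positive, so $q(m)=m+1$. As $d$ is odd, some power $B^a$ has the eigenvalue $e^{\ii(\pi-\pi/d)}$, and $\rank(B^a-I)\le m$. Theorem~\ref{thm:kellogg} gives $d<m+1$, and by parity $d<m$. Since $d\ge5$, this requires $m\ge6$.
\end{proof}

By scaling, the corollary applies whenever all eigenvalues have the same modulus.

\section{Concluding remarks}

For a real matrix and independent blocks, the loss incurred by treating real perturbations as complex ones is controlled by the rank, however many parameters there are. In the worst case it is asymptotic to $2m/\pi$. The optimal angle of the zero-free rhombi is now known for every size, the optimal constant for diagonal structures for every order, and the optimal constant $\gamma_m$ for every odd rank.

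Three questions are not answered here. The first is the exact value of $\gamma_m$ for even $m$; the smallest case is $\sqrt3\le\gamma_2\le2$. The second is whether the bound $|\arg\lambda|<\pi-\pi/q$ of Theorem~\ref{thm:kellogg} holds for eigenvalues of every modulus. The third is the general question of \cite{hj} on matrices whose powers are $P$-matrices, where eigenvalues of different moduli lie outside the reach of Corollary~\ref{cor:powers}.

\end{document}
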